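# Hamiltonian Monte Carlo for analytic potentials: polylogarithmic complexity in dimension and accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for the randomized midpoint method, and for other discretizations of fixed order, require a number of gradient evaluations that grows polynomially with the dimension $p$ or the inverse accuracy. We prove that polylogarithmic growth suffices when the Hessian of the potential is a bounded analytic function of Lipschitz features. This class contains Bayesian logistic regression with an arbitrary design, as well as lattice, radial and matrix models. Up to logarithmic factors, a collocation version of Hamiltonian Monte Carlo uses $\bar\kappa$ gradient evaluations from a cold start and $\sqrt{\bar\kappa}$ from a warm start, where $\bar\kappa$ is a condition number. For logistic regression, $\bar\kappa$ exceeds the usual condition number by at most a logarithmic factor. The cold-start guarantee extends to nonconvex potentials under a log-Sobolev inequality. The main ingredient is a bound on all time derivatives of a stationary Hamiltonian trajectory, in which the factor $\sqrt p$ appears only once, whatever the order of the derivative.

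## 1 Introduction

Consider the problem of sampling from a density $\pi\propto e^{-f}$ on $\mathbb R^p$ using evaluations of $\nabla f$. If $f$ is smooth and strongly convex with condition number $\kappa$, gradient descent minimizes it to accuracy $\varepsilon$ in $O(\kappa\log(1/\varepsilon))$ steps, and acceleration replaces $\kappa$ by $\sqrt\kappa$. A central aim of the theory of Langevin algorithms is to determine when sampling can be equally cheap.

For the randomized midpoint method of Shen and Lee (2019), Yu, Karagulyan and Dalalyan (2023) gave explicit bounds of order $\kappa\varepsilon^{-2/3}+\kappa^{7/6}\varepsilon^{-1/3}$, up to a logarithm, for a Wasserstein error $\varepsilon\sqrt{p/m}$. Here $m$ is the strong convexity constant. They also pointed to additional smoothness and structure as sources of further gains. Polynomial growth cannot be removed from this method, even for Gaussian targets (Chen, Chewi, Lu and Zhang, 2026c).

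Other algorithms have since lowered the power of the dimension in high-accuracy guarantees, to $1/3$ (Chen, Chewi, Rakhlin and Zhang, 2026) and then to $1/5$ (Chen, Chewi, Lu and Zhang, 2026d). For $\kappa=2$ and total variation error $1/10$, OpenAI (2026) obtained $C_ap^a$ evaluations for every $a>0$. None of these bounds is polylogarithmic. Gaussian targets do admit polylogarithmic bounds (Chewi et al., 2023), and Zhou and Suzuki (2026) study whether this extends to all strongly log-concave targets.

The closest positive result is due to Lee, Song and Vempala (2018). They combine Hamiltonian Monte Carlo with polynomial collocation and obtain a polylogarithmic bound for ridge potentials such as the logistic loss. Their bound grows with the incoherence $\|\mathbf A\mathbf A^\top\|_{\infty\to\infty}$ of the design matrix $\mathbf A$. This quantity is of order $\sqrt p$ already for a square Gaussian design of unit operator norm.

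We show that incoherence is unnecessary, and that the polylogarithmic regime extends well beyond ridge potentials. Our contributions are the following.

- Theorem 1 bounds the time derivatives of every order of a stationary Hamiltonian trajectory. It requires neither convexity nor isoperimetry.
- Theorem 2 gives a Wasserstein bound for collocation Hamiltonian Monte Carlo. It implies that $O(\bar\kappa\log^6(2\bar\kappa/\varepsilon))$ evaluations achieve the error $\varepsilon\sqrt{p/m}$. Corollaries 1 and 3 give total variation guarantees under strong convexity and under a log-Sobolev inequality.
- Theorem 3 replaces $\bar\kappa$ by $\sqrt{\bar\kappa}$ from a warm start, with a polylogarithmic dependence on the dimension and the accuracy.

The algorithms evaluate $\nabla f$ at real points only and do not need to know the features. The results use more regularity than a Lipschitz gradient, and we do not obtain acceleration from a cold start. Section 5 returns to these limitations.

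**Notation.** We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|X\|_{\mathbb L_q}=(\mathbb E\|X\|^q)^{1/q}$. The Wasserstein-2 and total variation distances are $\mathsf W_2$ and $\mathsf{TV}$. The letters $c,C$ denote positive universal constants, and so do the constants implicit in $O(\cdot)$. We set $\Pi=\pi\otimes\mathcal N_p(0,\mathbf I_p)$.

## 2 Understanding high-order discretization: the stationary Hamiltonian trajectory

Our first assumption is the standard one.

**Assumption 1.** For some $0<m\leqslant M$, we have $m\mathbf I_p\preccurlyeq\nabla^2f(\theta)\preccurlyeq M\mathbf I_p$ for every $\theta\in\mathbb R^p$. We set $\kappa=M/m$.

The second assumption says that the Hessian changes in a controlled way as long as each member of a family of features changes by a bounded amount.

**Assumption 2.** There are a subspace $E\subset\mathbb R^J$, a smooth map $\Psi=(\psi_1,\dots,\psi_J):\mathbb R^p\to E$, and smooth maps $H,b_1,\dots,b_J$ on a neighborhood of $\Psi(\mathbb R^p)$ in $E$, such that
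$$\nabla^2f=H\circ\Psi,\qquad \nabla\psi_j=b_j\circ\Psi .$$
Moreover, for all $u\in\Psi(\mathbb R^p)$, all $k\geqslant0$ and all $y_1,\dots,y_k\in E\cap[-1,1]^J$,
$$\|D^kH(u)[y_1,\dots,y_k]\|\leqslant M\,k!,\qquad \|D^kb_j(u)[y_1,\dots,y_k]\|\leqslant\sqrt\Lambda\,k!\,.$$

When both assumptions are used, $M$ is a constant valid for both. The quantities that govern our complexity bounds are
$$\bar M=M+\Lambda\log(2J),\qquad \bar\kappa=\bar M/m .$$

Assumption 2 is stable under sums: one pools the features, adds the constants $M$ and takes the larger $\Lambda$. The following examples are verified in Appendix A.3.

**(a) Ridge potentials.** Let $f(\theta)=\frac12\theta^\top\boldsymbol\Gamma\theta+\sum_{j=1}^J\phi_j(a_j^\top\theta)$, where $|\phi_j^{(k+2)}|\leqslant\lambda k!$ for all $k\geqslant 0$. Let $\mathbf A$ have rows $a_j^\top$. Then Assumption 2 holds with $M=\|\boldsymbol\Gamma\|+\lambda\|\mathbf A\|^2$ and $\Lambda=\max_j\|a_j\|^2$. For logistic regression with $\boldsymbol\Gamma=m\mathbf I_p$, one can take $\lambda=1/3$. Thus $\bar\kappa$ is at most $C\log(2J)$ times the usual condition number $1+\|\mathbf A\|^2/(4m)$, for every design. Lattice models with interactions $\phi(\theta_i-\theta_l)$ are also of this form.

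**(b) A hidden layer.** Let $f(\theta)=\sum_i\phi_i\big((\mathbf B\tanh(\mathbf A\theta))_i\big)$, where $\phi_i'$ and $\phi_i''$ are holomorphic and bounded by one on the strip $|\mathrm{Im}\,z|\leqslant1$. One can take $M=C\|\mathbf A\|^2(\|\mathbf B\|^2+\max_j\sum_i|B_{ij}|)$ and $\Lambda=C\|\mathbf A\|^2(1+\|\mathbf B\|^2)$, with $J$ the number of hidden and output units.

**(c) Radial terms.** Let $p\geqslant4$ and $f(\theta)=g\big(\sqrt{p+\|\theta\|^2}\big)$. Suppose that $g$ is holomorphic within distance one of $[\sqrt p,\infty)$, with $|g''(z)|\leqslant\lambda$ and $|g'(z)|\leqslant\lambda|z|$ there. One can take $M=17\lambda$, $\Lambda=8e^2$ and $J=p+1$.

**(d) Matrix models.** On symmetric $d\times d$ matrices, let $f(X)=d\,\mathrm{tr}\big(X^2/2+\phi(X)\big)$, where $\phi(x)=\int e^{i\omega x}\mu(\mathrm d\omega)$ is real and $\int\omega^2e^{|\omega|}|\mu|(\mathrm d\omega)\leqslant\lambda$. One can take $M=(1+\lambda)d$, $\Lambda=4$ and $J\leqslant9^d$. There are exponentially many features here, and yet $\bar M\leqslant CM$.

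We now consider the Hamiltonian dynamics
$$\dot\theta_t=v_t,\qquad \dot v_t=-\nabla f(\theta_t), \tag{1}$$
whose flow $\Phi_t$ preserves $\Pi$. A high-order integrator is useful only if the higher time derivatives of (1) are small. Since $\|v_t\|\approx\sqrt p$, a direct estimate loses a factor $\sqrt p$ with each differentiation, which forces a step size polynomially small in $p$.

To see why this estimate is too pessimistic, take $M=1$ and a linear feature $a^\top\theta$ with $\|a\|=1$. Under $\Pi$, its first three time derivatives are
$$a^\top v,\qquad -a^\top\nabla f,\qquad -a^\top\nabla^2f\,v,$$
and each is of order one. The fourth is
$$-\nabla^3f[a,v,v]+a^\top\nabla^2f\,\nabla f .$$
Bounding these two terms separately is what brings in the incoherence of the design. Their sum, however, is a time derivative of a stationary process, so it has mean zero. Its size is therefore governed by its fluctuations, which can be bounded through its gradient with respect to the initial condition.

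This suggests a self-consistent argument. If the features have small time derivatives, so does the Hessian along the trajectory. The linearized equation then shows that these time derivatives are Lipschitz functions of the initial condition. Finally, concentration of measure shows that they are small. Closing this loop gives the following result.

**Theorem 1.** *Let $f$ satisfy Assumption 2, let $e^{-f}$ be integrable, and let $(\theta_0,v_0)\sim\Pi$. For every integer $r\geqslant1$ and every $t$, the solution of (1) satisfies*
$$\Big\|\frac{\mathrm d^{r}v_t}{\mathrm dt^{r}}\Big\|_{\mathbb L_2}\leqslant3\sqrt p\;r!\,R_r^{\,r},\qquad R_r=\max\Big\{4\sqrt M,\;120\,r\sqrt{\Lambda\log(64rJ)}\Big\}.$$

The dimension enters only through the single factor $\sqrt p$, which is the size of $v_t$ itself. Note that
$$R_r\leqslant C\,r\sqrt{\bar M\log(2r)}. \tag{2}$$
Hence, on a time interval of length $1/(4R_r)$, a polynomial of degree about $r$ approximates the trajectory with an error exponentially small in $r$.

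Controlling a trajectory through a maximum over linear features goes back to Mangoubi and Vishnoi (2018) and to Lee, Song and Vempala (2018). High-order quadrature of a Gaussian-smoothed potential is used by Chen, Chewi, Lu and Zhang (2026b). The new element here is the use of stationarity to center every derivative of every feature, together with a moment argument that treats all orders at once.

## 3 Collocation Hamiltonian Monte Carlo from a cold start

We discretize (1) by Gauss collocation (Hairer, Lubich and Wanner, 2006) and solve the collocation equations by Picard iteration, in the spirit of Lee, Song and Vempala (2018).

Fix an integer $s\geqslant1$. Let $c_1,\dots,c_s$ and $w_1,\dots,w_s$ be the Gauss–Legendre nodes and weights on $[0,1]$. Let $L_1,\dots,L_s$ be the associated Lagrange polynomials, and set
$$a_{il}=\int_0^{c_i}(c_i-t)L_l(t)\,\mathrm dt,\qquad \bar w_l=\int_0^1(1-t)L_l(t)\,\mathrm dt=w_l(1-c_l).$$
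For a step size $h>0$, the numerical flow $\widehat\Phi_h(\theta,v)=(\theta^+,v^+)$ is computed as follows.

1. Set $X_i^{(0)}=\theta+c_ihv$ for $i=1,\dots,s$.
2. For $k=1,\dots,s-1$, set $X_i^{(k)}=\theta+c_ihv-h^2\sum_la_{il}\nabla f(X_l^{(k-1)})$.
3. Return
$$\theta^+=\theta+hv-h^2\sum_l\bar w_l\nabla f(X_l^{(s-1)}),\qquad v^+=v-h\sum_lw_l\nabla f(X_l^{(s-1)}).$$

This uses $s^2$ gradient evaluations. The sampler starts from $\vartheta_0\sim\nu_0$. At each iteration it draws a fresh $v\sim\mathcal N_p(0,\mathbf I_p)$ and takes $\vartheta_{k+1}$ to be the position component of $\widehat\Phi_h(\vartheta_k,v)$.

**Theorem 2.** *Let $f$ satisfy Assumptions 1 and 2. Choose $s\geqslant1$ with $2^s\geqslant\kappa$, and $h\leqslant1/(4R_{s+1})$. For every $n\geqslant1$, the distribution $\nu_n$ of $\vartheta_n$ satisfies*
$$\mathsf W_2(\nu_n,\pi)\leqslant e^{-mnh^2/4}\,\mathsf W_2(\nu_0,\pi)+\frac{16\cdot2^{-s}}{h\sqrt m}\,\sqrt{p/m}\,.$$

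The discretization error decreases exponentially in $s$, while the admissible step size decreases only polynomially. This yields the following consequence.

**Corollary 1.** *Let $f$ satisfy Assumptions 1 and 2, let $\varepsilon\in(0,1)$, and start the sampler at the minimizer of $f$.*

1. *With $s=\lceil C\log(2\bar\kappa/\varepsilon)\rceil$, $h=1/(4R_{s+1})$ and $n=\lceil4(mh^2)^{-1}\log(2/\varepsilon)\rceil$, we have $\mathsf W_2(\nu_n,\pi)\leqslant\varepsilon\sqrt{p/m}$. The number of gradient evaluations is $O\big(\bar\kappa\log^6(2\bar\kappa/\varepsilon)\big)$.*
2. *After adding a small Gaussian vector to the output, total variation error $\varepsilon$ is achieved with $O\big(\bar\kappa\log^6(2\bar\kappa p/\varepsilon)\big)$ gradient evaluations.*

Any other initialization costs only a logarithm of its distance to $\pi$. In the metric of Yu, Karagulyan and Dalalyan (2023), the corollary replaces the polynomial dependence on $1/\varepsilon$ by a polylogarithmic one, and it has no term superlinear in the condition number.

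Earlier uses of higher smoothness or ridge structure with integrators of fixed order reduce the power of $p$ without eliminating it; see Mangoubi and Vishnoi (2018), Mou et al. (2021), and Chen, Chewi, Rakhlin and Zhang (2026). Some dependence on $p$ is necessary in the second claim. Indeed, Gaussian targets satisfy Assumption 2 and already require a number of evaluations that grows logarithmically with $p$ (Chewi et al., 2023).

## 4 Improved dependence on the condition number from a warm start

The sampler of Section 3 discards its velocity after each step. To accelerate it, we keep the velocity for a time of order $1/\sqrt m$. Over such a time, numerical and exact trajectories may separate exponentially. We therefore add a very small noise after each step, which lets us compare their laws instead of their paths.

Set $h=1/(4R_{s+1})$ and $\sigma=2^{-s/2}$. One iteration from $\vartheta_k$ is defined as follows, with all draws independent.

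1. Set $\theta=\vartheta_k$ and draw $v\sim\mathcal N_p(0,\mathbf I_p)$. Draw a geometric variable $\tau\in\{0,1,\dots\}$ with mean $1/(h\sqrt m)$.
2. Repeat $\tau$ times: draw $t$ uniformly in $[0,h]$ and $\xi,\xi'\sim\mathcal N_p(0,\mathbf I_p)$, and replace $(\theta,v)$ by $\widehat\Phi_t(\theta,v)+\sigma(\xi/\sqrt M,\xi')$.
3. Set $\vartheta_{k+1}=\theta$.

**Theorem 3.** *Let $f$ be convex and satisfy Assumption 2. Suppose that, for some $0<m\leqslant M$, we have $\mathrm{Var}_\pi(g)\leqslant m^{-1}\mathbb E_\pi\|\nabla g\|^2$ for all smooth $g$. Choose $s$ so that $\sigma\leqslant h\sqrt m/15$. If $\mathrm d\nu_0/\mathrm d\pi\leqslant\beta$, then the distribution $\nu_n$ of $\vartheta_n$ satisfies*
$$\mathsf{TV}(\nu_n,\pi)\leqslant\sqrt\beta\,e^{-cn}+\frac{3\beta n\sqrt p}{h\sqrt m}\,2^{-s/2}.$$

Only convexity and a Poincaré inequality are needed, and both follow from Assumption 1. The theorem can also be combined with Corollary 1, so that the unaccelerated cost is paid only once.

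**Corollary 2.** *Let $\varepsilon\in(0,1)$.*

1. *Under the hypotheses of Theorem 3, total variation error $\varepsilon$ is achieved with $O\big(\sqrt{\bar\kappa}\log^5(2\bar\kappa p\beta/\varepsilon)\big)$ gradient evaluations in expectation.*
2. *Let Assumptions 1 and 2 hold, and start at the minimizer of $f$. For any measurable $g$ with $|g|\leqslant1$, the mean $\mathbb E_\pi g$ can be estimated with mean squared error $O(\varepsilon^2)$ using $O\big((\bar\kappa+\sqrt{\bar\kappa}\,\varepsilon^{-2})\log^6(2\bar\kappa p/\varepsilon)\big)$ gradient evaluations in expectation.*

The first claim has the same power of the condition number as Nesterov's method. Under Assumption 1 alone, the warm-start bound of Chen, Chewi, Lu and Zhang (2026a) is of order $\sqrt\kappa\,p^{1/4}$.

The accelerated rate of exact randomized Hamiltonian Monte Carlo is due to Lu and Wang (2022); see also Eberle and Lörler (2024). We need a version that tolerates the added noise. Appendix C proves one with a test function of the type introduced by Dolbeault, Mouhot and Schmeiser (2015).

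## 5 Discussion of assumptions and outlook

Table 1 places the bounds among earlier ones. The first five rows do not require Assumption 2.

| Method | Guarantee | Gradient evaluations, up to logarithms |
|---|---|---|
| Kinetic randomized midpoint (Yu et al., 2023) | $\mathsf W_2\leqslant\varepsilon\sqrt{p/m}$ | $\kappa\varepsilon^{-2/3}+\kappa^{7/6}\varepsilon^{-1/3}$ |
| Smoothed Picard HMC (Chen et al., 2026b) | $\mathsf W_2\leqslant\varepsilon\sqrt{p/m}$ | $\kappa^2+\kappa^{7/6}\varepsilon^{-1/3}$ |
| Path rejection (Chen, Chewi, Rakhlin and Zhang, 2026) | $\mathsf{TV}\leqslant\varepsilon$ | $\kappa^{2/3}p^{1/3}$ |
| Proximal bouncy particle (Chen et al., 2026a) | $\mathsf{TV}\leqslant\varepsilon$, warm start | $\sqrt\kappa\,p^{1/4}$ |
| OpenAI (2026), $\kappa=2$ | $\mathsf{TV}\leqslant1/10$ | $C_ap^a$ for every $a>0$ |
| Corollary 1 | $\mathsf W_2\leqslant\varepsilon\sqrt{p/m}$ or $\mathsf{TV}\leqslant\varepsilon$ | $\bar\kappa$ |
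| Corollary 2 | $\mathsf{TV}\leqslant\varepsilon$, warm start | $\sqrt{\bar\kappa}$ |

*Table 1: Sufficient numbers of gradient evaluations.*

**Functional inequalities.** Adding a quadratic term preserves Assumption 2. Our sampler can therefore solve the subproblems of the proximal sampler of Lee, Shen and Tian (2021), which removes convexity from the cold-start result.

**Corollary 3.** *Let $f$ satisfy Assumption 2. Suppose that, for some $0<m\leqslant M$ and all $\nu$ with a smooth positive density,*
$$\mathsf{KL}(\nu\|\pi)\leqslant\frac1{2m}\,\mathbb E_\nu\Big\|\nabla\log\frac{\mathrm d\nu}{\mathrm d\pi}\Big\|^2 .$$
*Let $\varepsilon\in(0,1)$. From an initial law with $\mathsf{KL}(\nu_0\|\pi)\leqslant\Delta$, total variation error $\varepsilon$ is achieved with $O\big(\bar\kappa\log^7(2\bar\kappa p(1+\Delta)/\varepsilon)\big)$ gradient evaluations.*

**Smoothness.** Our results say nothing about potentials that only have a Lipschitz gradient. Analyticity itself can be weakened. The quantitative bounds of Assumption 2 are used only for $k\leqslant s+1$. If they hold with $(k!)^a$ in place of $k!$, for some $a>1$, we multiply the features by $(s+1)^{a-1}$. This restores the bounds for $k\leqslant s+1$ and multiplies $\Lambda$ by $(s+1)^{2(a-1)}$. The complexity thus remains polylogarithmic in every Gevrey class.

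**Cold starts.** We do not know whether $\sqrt{\bar\kappa}$ times a polylogarithmic factor suffices from a cold start. Theorem 1 concerns stationary trajectories, and far from equilibrium a feature may move much faster than it allows. Theorem 2 avoids this difficulty through a contraction, which gives only the unaccelerated rate.

**Constants.** The bound of Theorem 2 is explicit, but its constants and logarithmic powers are large. The gain over the midpoint bounds is in the rate. It does not translate into smaller certified iteration counts at moderate accuracy.

## A The proof of the bound on time derivatives

In the proofs of the three theorems, we multiply positions and times by $\sqrt M$. This replaces $(M,\Lambda,m,R_r)$ by $(1,\Lambda/M,m/M,R_r/\sqrt M)$. It leaves the velocity and the form of the algorithms unchanged. We therefore assume that $M=1$.

Write $z=(\theta,v)$ and let
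$$\mathcal A=v^\top\nabla_\theta-\nabla f(\theta)^\top\nabla_v$$
be the derivative along the flow. For a smooth function $F$, the $k$th Taylor coefficient at zero of $t\mapsto F(\Phi_t(z))$ is $\mathcal A^kF(z)/k!$.

### A.1 Proof of Theorem 1

Fix $r\geqslant1$ and define
$$u_{j,k}(z)=\frac{\mathcal A^k\psi_j(z)}{k!},\qquad N(z)=\max\Big\{2,\ \max_{j\leqslant J,\ 1\leqslant k\leqslant r}\big(4\sqrt{kr}\,|u_{j,k}(z)|\big)^{1/k}\Big\}.$$
Informally, $1/N(z)$ is the time during which all the features stay close to their initial values. We need three lemmas, proved in Appendix A.2.

**Lemma 1.** *We have*
$$\mathbb E_\pi e^{\|\nabla f\|^2/4}\leqslant2^{p/2},\qquad \mathbb E_\pi\|\nabla f\|^2\leqslant p,\qquad \mathbb E_\pi\|\nabla f\|^4\leqslant p(p+2).$$

**Lemma 2.** *At every point $z$, and for all $0\leqslant k\leqslant r$ and $j\leqslant J$,*
$$\|\nabla_\theta u_{j,k}\|\leqslant3\sqrt\Lambda\,N^k,\qquad \|\nabla_vu_{j,k}\|\leqslant3\sqrt\Lambda\,N^{k-1}.$$
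*Moreover,*
$$\|\mathcal A^rv\|\leqslant\tfrac43\,r!\,N^r\big(\|v\|+\tfrac12\|\nabla f(\theta)\|\big).$$

**Lemma 3.** *Let $F$ be smooth, and let $F$ and its derivatives have polynomial growth. For $q\geqslant2$ and $0<\eta\leqslant1/2$, the following holds under $\Pi$:*
$$\|\mathcal AF\|_{\mathbb L_q}\leqslant\sqrt q\,\Big(\sqrt{2\eta}\,\|\nabla_\theta\mathcal AF\|_{\mathbb L_q}+\|\nabla_v\mathcal AF\|_{\mathbb L_q}+\eta^{-1/2}\|\nabla_vF\|_{\mathbb L_q}\Big).$$

By Assumption 2 and the chain rule, all derivatives of $f$ of order at least two are bounded, and so are all derivatives of $\psi_j$ of order at least one. Hence, for $k\geqslant1$, the function $u_{j,k}$ is a polynomial in $(v,\nabla f(\theta))$ with bounded coefficients. By Lemma 1, $N$ has finite moments of all orders under $\Pi$. Set
$$\ell=\log(64rJ)\geqslant4,\qquad Q=r\ell,\qquad K=\|N\|_{\mathbb L_Q}\in[2,\infty).$$
We will show that $K\leqslant R_r$.

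Fix $1\leqslant k\leqslant r$. We apply Lemma 3 with
$$F=u_{j,k-1},\qquad q=Q/k,\qquad \eta=K^{-2},$$
noting that $\mathcal AF=k\,u_{j,k}$. For $0\leqslant i\leqslant k$, Jensen's inequality gives $\|N^i\|_{\mathbb L_{Q/k}}\leqslant K^i$. The last term in Lemma 3 vanishes when $k=1$, because $\psi_j$ does not depend on $v$. Lemma 2 therefore yields
$$\|u_{j,k}\|_{\mathbb L_{Q/k}}\leqslant3\sqrt{\Lambda Q/k}\,\big(\sqrt2+1+1\big)K^{k-1}\leqslant11\sqrt{\Lambda Q/k}\;K^{k-1}. \tag{3}$$

The exponent in (3) is $k-1$ rather than $k$, and this closes the argument. Bounding the maximum in the definition of $N$ by a sum, and using $\sqrt{rQ}=r\sqrt\ell$, we get
$$K^Q\leqslant2^Q+\sum_{j=1}^J\sum_{k=1}^r\big(4\sqrt{kr}\,\|u_{j,k}\|_{\mathbb L_{Q/k}}\big)^{Q/k}\leqslant2^Q+K^Q\sum_{j=1}^J\sum_{k=1}^r\Big(\frac{44\,r\sqrt{\Lambda\ell}}{K}\Big)^{Q/k}.$$

Suppose that $K\geqslant R_r=\max\{4,120\,r\sqrt{\Lambda\ell}\}$. Then $2^Q\leqslant K^Q/16$. Since $44/120<1/e$ and $Q/k\geqslant\ell$, each term of the double sum is at most $e^{-\ell}=1/(64rJ)$. It follows that $K^Q\leqslant(1/16+1/64)K^Q$, which is impossible. Hence $K<R_r$.

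Finally, $4r\leqslant Q$ gives $\|N^r\|_{\mathbb L_4}\leqslant K^r$. Both $\|v\|_{\mathbb L_4}$ and $\|\nabla f\|_{\mathbb L_4}$ are at most $3^{1/4}\sqrt p$. The last claim of Lemma 2 and Hölder's inequality imply
$$\|\mathcal A^rv\|_{\mathbb L_2}\leqslant\tfrac43\cdot\tfrac32\cdot3^{1/4}\sqrt p\;r!\,K^r\leqslant3\sqrt p\;r!\,R_r^{\,r}.$$
This is the claim at $t=0$. Since the flow preserves $\Pi$, it holds at every $t$. ∎

### A.2 Proofs of the technical lemmas

#### A.2.1 Proof of Lemma 1 (moments of the gradient)

The argument is standard. Since $\|\nabla^2f\|\leqslant1$, we have $f(\theta-a)\leqslant f(\theta)-a^\top\nabla f(\theta)+\|a\|^2/2$. Integrating $e^{-f(\theta-a)}$ over $\theta$ gives
$$\mathbb E_\pi e^{a^\top\nabla f}\leqslant e^{\|a\|^2/2}.$$
Averaging over $a\sim\mathcal N_p(0,\mathbf I_p/2)$ proves the first claim.

In particular, all moments of $\nabla f$ are finite, and we may integrate by parts. This gives $\mathbb E_\pi\|\nabla f\|^2=\mathbb E_\pi\Delta f\leqslant p$ and
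$$\mathbb E_\pi\|\nabla f\|^4=\mathbb E_\pi\big[\|\nabla f\|^2\Delta f+2\nabla f^\top\nabla^2f\,\nabla f\big]\leqslant(p+2)p.\qquad∎$$

#### A.2.2 Proof of Lemma 2 (dependence on the initial condition)

Fix $z$, and treat $\rho=1/N(z)\leqslant1/2$ as a constant. For a smooth vector- or matrix-valued curve $G$, let $G_k=G^{(k)}(0)/k!$ and
$$[G]=\sum_{k=0}^r\|G_k\|\rho^k .$$
By the Leibniz rule, $[GG']\leqslant[G][G']$ for any two such curves whose product is defined.

The curve $t\mapsto\Psi(\theta_t)$ lies in $E$ and has Taylor coefficients $u_k=(u_{j,k})_{j\leqslant J}$. The definition of $N$ gives
$$\sum_{k=1}^r\|u_k\|_\infty\rho^k\leqslant\sum_{k=1}^r\frac1{4\sqrt{kr}}\leqslant\frac12 .$$
By Faà di Bruno's formula, for $k\geqslant1$ the $k$th Taylor coefficient of $\nabla^2f(\theta_t)=H(\Psi(\theta_t))$ is
$$\sum_{i=1}^k\frac1{i!}\sum_{\substack{k_1+\dots+k_i=k\\ k_1,\dots,k_i\geqslant1}}D^iH(u_0)[u_{k_1},\dots,u_{k_i}].$$
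The same formula holds for $b_j$. Assumption 2 then implies
$$[\nabla^2f(\theta_\cdot)]\leqslant\sum_{i\geqslant0}2^{-i}=2,\qquad [\nabla\psi_j(\theta_\cdot)]\leqslant2\sqrt\Lambda. \tag{4}$$

Let $Y$ be any solution of $\ddot Y=-\nabla^2f(\theta_t)Y$. Its coefficient $Y_{k+2}$ equals the $k$th coefficient of the right-hand side divided by $(k+1)(k+2)$. Thus (4) gives
$$[Y]\leqslant\|Y(0)\|+\rho\|\dot Y(0)\|+\rho^2[Y].$$
Since $\rho^2\leqslant1/4$, we obtain
$$[Y]\leqslant\tfrac43\big(\|Y(0)\|+\rho\|\dot Y(0)\|\big). \tag{5}$$

First take $Y(t)$ to be the derivative of $\theta_t$ with respect to the initial condition, in a direction $(\delta\theta,\delta v)$. It solves the linear equation with $Y(0)=\delta\theta$ and $\dot Y(0)=\delta v$. The derivative of $u_{j,k}$ in this direction is the $k$th Taylor coefficient of $\nabla\psi_j(\theta_t)^\top Y(t)$. By (4) and (5), its absolute value is at most
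$$\tfrac83\sqrt\Lambda\,\rho^{-k}\big(\|\delta\theta\|+\rho\|\delta v\|\big).$$
This proves the two gradient bounds.

Next take $Y(t)=v_t$. It solves the same linear equation with $Y(0)=v$ and $\dot Y(0)=-\nabla f(\theta)$. Inequality (5) gives the last claim. ∎

#### A.2.3 Proof of Lemma 3 (concentration of a time derivative)

We use the following consequence of the Bakry–Émery criterion and of the moment inequality of Aida and Stroock (1994). If $\mu\propto e^{-V}$ with $\nabla^2V\succcurlyeq\mathbf I$, then, for $q\geqslant2$,
$$\|G-\mathbb E_\mu G\|_{\mathbb L_q(\mu)}\leqslant\sqrt{q-1}\,\|\nabla G\|_{\mathbb L_q(\mu)}. \tag{6}$$

Let $(\theta,v)\sim\Pi$ and $y=\theta+\sqrt\eta\,\xi$, where $\xi$ is an independent standard Gaussian vector. Conditionally on $y$, the pair $(\theta,v)$ has density proportional to
$$\exp\Big(-f(\theta)-\frac{\|\theta-y\|^2}{2\eta}-\frac{\|v\|^2}2\Big).$$
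The Hessian of this potential in $\theta$ is at least $(\eta^{-1}-1)\mathbf I_p\succcurlyeq(2\eta)^{-1}\mathbf I_p$. We apply (6) conditionally on $y$, in the variables $(\theta/\sqrt{2\eta},v)$, and integrate over $y$. This gives
$$\big\|\mathcal AF-\mathbb E[\mathcal AF\mid y]\big\|_{\mathbb L_q}\leqslant\sqrt q\,\Big(\sqrt{2\eta}\,\|\nabla_\theta\mathcal AF\|_{\mathbb L_q}+\|\nabla_v\mathcal AF\|_{\mathbb L_q}\Big).$$

It remains to bound the conditional mean. The Hamiltonian flow of the conditional potential has generator $\mathcal A-\eta^{-1}(\theta-y)^\top\nabla_v$ and preserves the conditional law. Integration by parts, justified by the polynomial growth, gives
$$\mathbb E[\mathcal AF\mid y]=\eta^{-1}\mathbb E[(\theta-y)^\top\nabla_vF\mid y]=-\eta^{-1/2}\,\mathbb E[\xi^\top\nabla_vF\mid y].$$
Unconditionally, $\xi$ is independent of $(\theta,v)$. Jensen's inequality and the Gaussian moment bound therefore yield
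$$\big\|\mathbb E[\mathcal AF\mid y]\big\|_{\mathbb L_q}\leqslant\eta^{-1/2}\|\xi^\top\nabla_vF\|_{\mathbb L_q}\leqslant\sqrt{q/\eta}\,\|\nabla_vF\|_{\mathbb L_q}.$$
Adding the two estimates proves the lemma. ∎

### A.3 Verification of the examples

We use the original units here.

For (a), take $\psi_j=a_j^\top\theta$, $b_j=a_j$ and $H(u)=\boldsymbol\Gamma+\mathbf A^\top\mathrm{diag}(\phi_j''(u_j))\mathbf A$. For $k\geqslant1$, each derivative in Assumption 2 equals $\mathbf A^\top\mathbf D\mathbf A$, with $\mathbf D$ diagonal and $\|\mathbf D\|\leqslant\lambda k!$. For the logistic loss, $\phi''(z)=1/(4\cosh^2(z/2))$. On the strip $|\mathrm{Im}\,z|\leqslant1$, its modulus is at most $1/(4\cos^2(1/2))<1/3$, and Cauchy's estimate applies.

For (b) and (c), we use a simple criterion. Suppose that $H$ and $b_j$ extend holomorphically to the polydisc of radius $e$ around each $u\in\Psi(\mathbb R^p)$, with bounds $M$ and $\sqrt\Lambda$. Apply Cauchy's estimate to $(\zeta_1,\dots,\zeta_k)\mapsto H(u+\sum_i\zeta_iy_i)$ on $|\zeta_i|\leqslant e/k$. It bounds the mixed derivative by $M(k/e)^k\leqslant Mk!$, and likewise for $b_j$. Hence Assumption 2 holds.

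In (b), take as features $e$ times the coordinates of $x=\mathbf A\theta$ and of $x'=\mathbf B\tanh(x)$. With $\mathbf D=\mathrm{diag}(\tanh'(x))$, the Jacobian of $x'$ is $\mathbf B\mathbf D\mathbf A$. The Hessian of $f$ is
$$\mathbf A^\top\Big[\mathbf D\mathbf B^\top\mathrm{diag}\big(\phi_i''(x_i')\big)\mathbf B\mathbf D+\mathrm{diag}\Big(\tanh''(x_j)\sum_iB_{ij}\phi_i'(x_i')\Big)\Big]\mathbf A .$$
These expressions satisfy the stated bounds when $x$ and $x'$ are treated as independent complex vectors with imaginary parts in $[-1,1]$.

In (c), take as features $e$ times the coordinates of $\theta$ and $e$ times $\varrho=\sqrt{p+\|\theta\|^2}$. With $\mathbf n=\theta/\varrho=\nabla\varrho$, the Hessian is
$$g''(\varrho)\,\mathbf n\mathbf n^\top+\frac{g'(\varrho)}{\varrho}\big(\mathbf I_p-\mathbf n\mathbf n^\top\big).$$
If $\varrho$ and each coordinate of $\theta$ move by complex numbers of modulus at most one, then $\|\mathbf n\|\leqslant(\|\theta\|+\sqrt p)/(\varrho/2)\leqslant2\sqrt2$. The stated bounds follow.

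In (d), take the linear features $2x_j^\top Xx_j$, where the $x_j$ form a $1/4$-net of the unit sphere of $\mathbb R^d$, and let $E$ be their range. There are at most $9^d$ of them, and $\|Y\|\leqslant\|\Psi(Y)\|_\infty$ for symmetric $Y$. Duhamel's formula and Hölder's inequality for traces give
$$\big|D^{k+2}\mathrm{tr}(e^{i\omega X})[Y_1,\dots,Y_k,Z,Z']\big|\leqslant|\omega|^{k+2}\|Z\|_F\|Z'\|_F\prod_l\|Y_l\|.$$
It remains to use $|\omega|^k\leqslant k!\,e^{|\omega|}$ and integrate against $|\mu|$.

## B The proof of the cold-start bounds

We again take $M=1$. Any step size $h\leqslant1/(4R_{s+1})$ then satisfies $h\leqslant1/16$.

### B.1 Some preliminary results

For vectors $G=(G_1,\dots,G_s)$, write $(aG)_i=\sum_la_{il}G_l$ and $\|G\|_{\bar w}^2=\sum_l\bar w_l\|G_l\|^2$. The weights $\bar w_l$ are positive and sum to $1/2$.

Let $P=\sum_lG_lL_l$ be the interpolating polynomial. Gauss quadrature is exact up to degree $2s-1$, so
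$$\int_0^1\|P\|^2\,\mathrm dt=\sum_lw_l\|G_l\|^2,\qquad \int_0^1(1-t)\|P\|^2\,\mathrm dt=\|G\|_{\bar w}^2. \tag{7}$$
The Cauchy–Schwarz inequality then gives
$$\|(aG)_i\|\leqslant\int_0^1(1-t)\|P\|\,\mathrm dt\leqslant\frac{\|G\|_{\bar w}}{\sqrt2}\leqslant\frac12\max_l\|G_l\|. \tag{8}$$

Consequently, the Picard map is a contraction with ratio $h^2/2$ for the norm $\max_i\|X_i\|$. Its unique fixed point satisfies
$$X_i=\theta+c_ihv-h^2\sum_la_{il}\nabla f(X_l).$$
Let $(\bar\theta^+,\bar v^+)$ be the output of step 3 of the integrator when $X_l$ is used in place of $X_l^{(s-1)}$. The next three lemmas are proved in Appendix B.3.

**Lemma 4 (Picard error).** *For all $(\theta,v)$,*
$$\|\theta^+-\bar\theta^+\|\leqslant\tfrac12h^{2s+2}\big(\|\nabla f(\theta)\|+\|v\|\big),\qquad \|v^+-\bar v^+\|\leqslant h^{2s+1}\big(\|\nabla f(\theta)\|+\|v\|\big).$$

**Lemma 5 (collocation error).** *Under Assumption 2, if $(\theta,v)\sim\Pi$ and $(\theta_h,v_h)=\Phi_h(\theta,v)$, then*
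$$\|\bar\theta^+-\theta_h\|_{\mathbb L_2}\leqslant3h\sqrt p\,2^{-s},\qquad \|\bar v^+-v_h\|_{\mathbb L_2}\leqslant3\sqrt p\,2^{-s}.$$

**Lemma 6 (contraction).** *Under Assumption 1, for each fixed $v$, the map $\theta\mapsto\bar\theta^+$ is $(1-mh^2/3)$-Lipschitz.*

Lemma 6 is a collocation counterpart of the contraction of exact Hamiltonian Monte Carlo proved by Chen and Vempala (2019). Lemmas 1, 4 and 5 do not use convexity. Together they imply that, under $\Pi$,
$$\|\widehat\Phi_t-\Phi_t\|_{\mathbb L_2}\leqslant4\sqrt p\,2^{-s}\qquad\text{for all }0\leqslant t\leqslant1/(4R_{s+1}). \tag{9}$$

We also use two elementary bounds. For a smooth density $\mu\propto e^{-V}$ and a vector $a$,
$$\mathsf{TV}\big(\mu,\mu(\cdot+a)\big)\leqslant\tfrac12\mathbb E_\mu|a^\top\nabla V|. \tag{10}$$
This follows by differentiating along the translation. In particular,
$$\mathsf{TV}\big(\mathcal N(a,\sigma^2\mathbf I),\mathcal N(a',\sigma^2\mathbf I)\big)\leqslant\frac{\|a-a'\|}{2\sigma}. \tag{11}$$

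### B.2 Proof of Theorem 2

Let $x_k=\mathsf W_2(\nu_k,\pi)$. Couple $\vartheta_k$ optimally with $\theta\sim\pi$, and use the same independent velocity $v$ for both. The exact position $\theta_h$ started from $(\theta,v)$ has law $\pi$.

We compare $\vartheta_{k+1}$ with $\theta_h$ through the two collocation outputs started at $\vartheta_k$ and at $\theta$. Since $\|\nabla f(\vartheta_k)\|_{\mathbb L_2}\leqslant x_k+\sqrt p$, Lemmas 4, 6 and 5 give, in this order,
$$x_{k+1}\leqslant\tfrac12h^{2s+2}\big(x_k+2\sqrt p\big)+\big(1-mh^2/3\big)x_k+3h\sqrt p\,2^{-s}.$$
The conditions $h\leqslant1/16$ and $2^s\geqslant\kappa=1/m$ imply $h^{2s}\leqslant m/128$. Therefore
$$x_{k+1}\leqslant\big(1-mh^2/4\big)x_k+4h\sqrt p\,2^{-s}.$$
Iterating this inequality gives
$$x_n\leqslant e^{-mnh^2/4}x_0+\frac{16\sqrt p\,2^{-s}}{mh}.$$
Returning to the original units proves the theorem. ∎

### B.3 Proofs of the technical lemmas

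#### B.3.1 Proof of Lemma 4

Let $D=\max_i\|X_i-X_i^{(0)}\|$. By (8),
$$D\leqslant\tfrac12h^2\big(\|\nabla f(\theta)\|+h\|v\|+D\big),$$
so $D\leqslant h^2(\|\nabla f(\theta)\|+\|v\|)$. The Picard contraction then gives
$$\max_i\|X_i-X_i^{(s-1)}\|\leqslant h^{2s}\big(\|\nabla f(\theta)\|+\|v\|\big).$$
Both claims follow from $\sum_l\bar w_l=1/2$ and $\sum_lw_l=1$. ∎

#### B.3.2 Proof of Lemma 5

For $t\in[0,1]$, let $\phi(t)=\nabla f(\theta_{ht})=-\dot v_{ht}$. Let $\mathcal I\phi$ be its interpolant at the nodes. Let $\mathcal R$ be the difference between $\phi$ and its Taylor polynomial of degree $s-1$ at zero.

We use the integral form of the remainder and Theorem 1 with $r=s+1$. Since $hR_{s+1}\leqslant1/4$ and $s+1\leqslant2^s$, we obtain
$$h\sup_{t\in[0,1]}\|\mathcal R(t)\|_{\mathbb L_2}\leqslant3\sqrt p\,(s+1)(hR_{s+1})^{s+1}\leqslant\tfrac34\sqrt p\,2^{-s}.$$

Interpolation reproduces polynomials of degree $s-1$, so $\phi-\mathcal I\phi=\mathcal R-\mathcal I\mathcal R$. By (7),
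$$\mathcal E:=\int_0^1\|\phi-\mathcal I\phi\|\,\mathrm dt\leqslant\int_0^1\|\mathcal R\|\,\mathrm dt+\Big(\sum_lw_l\|\mathcal R(c_l)\|^2\Big)^{1/2}.$$
Hence $h\|\mathcal E\|_{\mathbb L_2}\leqslant\frac32\sqrt p\,2^{-s}$.

The exact solution satisfies
$$\theta_{ch}=\theta+chv-h^2\int_0^c(c-t)\phi(t)\,\mathrm dt,\qquad v_h=v-h\int_0^1\phi(t)\,\mathrm dt .$$
Let $D=\max_i\|X_i-\theta_{c_ih}\|$. Subtracting the collocation equations and using (8) gives $D\leqslant h^2D/2+h^2\mathcal E$, and thus $D\leqslant2h^2\mathcal E$. In the same way,
$$\|\bar\theta^+-\theta_h\|\leqslant\tfrac12h^2D+h^2\mathcal E\leqslant2h^2\mathcal E,\qquad \|\bar v^+-v_h\|\leqslant hD+h\mathcal E\leqslant2h\mathcal E .$$
Taking $\mathbb L_2$ norms completes the proof. ∎

#### B.3.3 Proof of Lemma 6

Consider two initial positions with the same velocity. Denote by $\Delta$, $\Delta_i$, $G_i$ and $\Delta^+$ the differences of the initial positions, the stages, the stage gradients and the outputs. Then
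$$\Delta_i=\Delta-h^2(aG)_i,\qquad \Delta^+=\Delta-h^2\sum_i\bar w_iG_i .$$

Let $S=\sum_i\bar w_i\,G_i^\top\Delta_i$. Cocoercivity of the gradient gives $S\geqslant\|G\|_{\bar w}^2$. Strong convexity gives $S\geqslant m\sum_i\bar w_i\|\Delta_i\|^2$.

By (8) and the Cauchy–Schwarz inequality,
$$\sum_i\bar w_i\,G_i^\top\Delta\geqslant S-\tfrac12h^2\|G\|_{\bar w}^2\geqslant\big(1-\tfrac12h^2\big)S,\qquad \Big\|\sum_i\bar w_iG_i\Big\|^2\leqslant\tfrac12S .$$
Expanding the square, we get
$$\|\Delta^+\|^2\leqslant\|\Delta\|^2-\big(2-\tfrac32h^2\big)h^2S .$$

Moreover, (8) implies $\max_i\|\Delta_i-\Delta\|\leqslant h^2\|\Delta\|$, so that $S\geqslant0.49\,m\|\Delta\|^2$. Thus $\|\Delta^+\|^2\leqslant(1-0.9\,mh^2)\|\Delta\|^2$, which implies the claim. ∎

### B.4 Proofs of Corollaries 1 and 3

We return to the original units.

*Corollary 1.* At the minimizer, $\mathsf W_2(\nu_0,\pi)\leqslant\sqrt{p/m}$ (Durmus and Moulines, 2019, Proposition 1). By (2),
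$$\frac1{h\sqrt m}\leqslant C\,s\sqrt{\bar\kappa\log(2s)}. \tag{12}$$
With the stated parameters, each term in Theorem 2 is therefore at most $(\varepsilon/2)\sqrt{p/m}$. The cost is
$$ns^2=O\big(\bar\kappa\,s^4\log(2s)\log(2/\varepsilon)\big).$$

For the second claim, add $\mathcal N_p(0,\sigma_0^2\mathbf I_p)$ to the output. By (10), (11) and Lemma 1, the total variation error is at most
$$\frac{\mathsf W_2(\nu_n,\pi)}{2\sigma_0}+\frac{\sigma_0\sqrt{Mp}}2. \tag{13}$$
Take $\sigma_0=\varepsilon/\sqrt{Mp}$ and apply the first claim with accuracy $\varepsilon^2/(p\sqrt\kappa)$. ∎

*Corollary 3.* The proximal sampler with step $\eta=1/(2M)$ draws $y\sim\mathcal N_p(\theta,\eta\mathbf I_p)$ and then draws the next point from
$$\pi_y\propto\exp\big(-f-M\|\cdot-y\|^2\big).$$
By Chen, Chewi, Salim and Wibisono (2022, Theorem 3), its law after $k$ iterations has relative entropy at most $\Delta(1+m\eta)^{-2k}$. By Pinsker's inequality, $k_0=O\big((M/m)\log(2(1+\Delta)/\varepsilon)\big)$ iterations give total variation error $\varepsilon/2$.

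The potential of $\pi_y$ satisfies Assumption 1 with constants $(M,3M)$ and Assumption 2 with constants $(3M,\Lambda)$. We sample from it with the algorithm of Section 3 started at $y$, and add a small Gaussian vector. The initial error satisfies
$$\mathsf W_2(\delta_y,\pi_y)\leqslant\frac{\|\nabla f(y)\|}M+\sqrt{p/M}.$$
Along the exact proximal chain, the relative entropy is at most $\Delta$. Lemma 1 and the Donsker–Varadhan inequality give $\mathbb E\|\nabla f(\theta)\|^2\leqslant4M(p+\Delta)$. The mean initial error is therefore at most $C\sqrt{(p+\Delta)/M}$.

The bounds of Theorem 2 and (13) are affine in the initial error. Set $L=\log(2\bar\kappa p(1+\Delta)/\varepsilon)$. With $O\big((\bar M/M)L^6\big)$ evaluations, each inner call has total variation error at most $\varepsilon/(2k_0)$, on average under the exact chain. Coupling the exact and the implemented chains one iteration at a time proves the corollary. ∎

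## C The proof of the warm-start bounds

We take $M=1$, write $\kappa=1/m$, and set $\gamma=h\sqrt m\leqslant1$.

Let $S$ be the random walk Metropolis kernel for $\Pi$ with proposal $\mathcal N_{2p}(z,\sigma^2\mathbf I_{2p})$. Define an *ideal chain* by changing step 2 of the algorithm in Section 4: use the exact flow $\Phi_t$ in place of $\widehat\Phi_t$, and one move of $S$ in place of the added noise. Each of these operations preserves $\Pi$. The ideal chain is used only in the analysis.

**Proposition 1.** *Under the hypotheses of Theorem 3, the transition operator of the ideal chain has norm at most $e^{-c}$ on the mean-zero functions of $\mathbb L_2(\pi)$.*

### C.1 Proof of Theorem 3

Proposition 1 shows that the ideal chain started from $\nu_0$ is within total variation distance $\sqrt\beta\,e^{-cn}$ of $\pi$ after $n$ iterations.

We couple it with the algorithm, using the same velocities, durations $\tau$ and step lengths $t$. Suppose that the two chains agree at a point $z$ before an inner step. By (11), they can be coupled to disagree after this step with probability at most
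$$\frac{\|\widehat\Phi_t(z)-\Phi_t(z)\|}{2\sigma}+\mathsf r(\Phi_t(z)),$$
where $\mathsf r$ is the rejection probability of $S$.

The mean of $\mathsf r$ under $\Pi$ is the average of $\mathsf{TV}(\Pi,\Pi(\cdot+\sigma\xi))$ over a standard Gaussian vector $\xi$. By (10) and Lemma 1, it is at most $\sigma\sqrt{p/2}$. Using (9) and $\sigma=2^{-s/2}$, we see that the mean of the last display under $\Pi$ is at most $3\sqrt p\,2^{-s/2}$.

Conditionally on the durations, the law of the ideal chain is bounded by $\beta\Pi$ before every inner step. The expected number of inner steps is $n/\gamma$. Hence the two chains disagree at some time with probability at most
$$\frac{3\beta n\sqrt p}{\gamma}\,2^{-s/2}. \tag{14}$$
The triangle inequality completes the proof. ∎

### C.2 Proof of Proposition 1

In this proof, norms and inner products are those of $\mathbb L_2(\Pi)$. Let $U_tF=F\circ\Phi_t$, which defines a unitary group. For $t$ uniform in $[0,h]$, set $\bar U=\mathbb E\,U_t$. One inner step acts on densities by the contraction $T=S\bar U^*$.

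Let $\phi$ be a mean-zero function of the position with $\|\phi\|=1$. After a geometric number of inner steps, it becomes
$$F=\frac{\gamma}{1+\gamma}\sum_{k\geqslant0}(1+\gamma)^{-k}T^k\phi,\qquad\text{which satisfies}\qquad(I-T)F=\gamma(\phi-F). \tag{15}$$
Integrating out the velocity cannot increase the norm. Since an operator and its adjoint have the same norm, it suffices to prove that $\|F\|\leqslant e^{-c}$.

Put $\delta=\|\phi-F\|$. Since $T$ is a contraction, (15) gives $\langle\phi-F,F\rangle\geqslant0$. Therefore
$$\|F\|^2\leqslant1-\delta^2,$$
and our task is to bound $\delta$ from below.

Let $\mathcal L=\Delta-\nabla f^\top\nabla$. This operator is essentially self-adjoint on $C_c^\infty(\mathbb R^p)$ (Bakry, Gentil and Ledoux, 2014, Section 3.2), and it has a spectral gap. Thus $\mathcal L\,C_c^\infty$ is dense in the mean-zero functions. We may assume that $\phi=-\mathcal Lg$ with $g\in C_c^\infty$.

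**Step 1: a test function.** The Poincaré inequality gives $\|\nabla g\|^2\leqslant\kappa$. Bochner's identity and the convexity of $f$ give $\mathbb E_\pi\|\nabla^2g\|_F^2\leqslant1$.

Let $W=v^\top\nabla g(\theta)$. Then $\mathcal AW=v^\top\nabla^2g\,v-\nabla f^\top\nabla g$. Given $\theta$, this has mean $-\phi$ and variance $2\|\nabla^2g\|_F^2$. Consequently,
$$\langle\phi,\mathcal AW\rangle=-1,\qquad\|\mathcal AW\|\leqslant\sqrt3,\qquad\|W\|\leqslant\sqrt\kappa,\qquad\|\nabla W\|^2\leqslant1+\kappa\leqslant2\kappa. \tag{16}$$

**Step 2: the Metropolis move barely changes $W$.** The Dirichlet form of $S$ is
$$\langle W,(I-S)W\rangle=\tfrac12\,\mathbb E_\xi\int\min\{\Pi(z),\Pi(z+\sigma\xi)\}\,\big(W(z+\sigma\xi)-W(z)\big)^2\,\mathrm dz .$$
By log-concavity, the minimum is at most $\Pi(z+u\sigma\xi)$ for every $u\in[0,1]$. Writing the increment of $W$ as an integral along the segment bounds the Dirichlet form by $\sigma^2\|\nabla W\|^2/2$.

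The operator $I-S$ is self-adjoint with spectrum in $[0,2]$. Together with (16) and the condition on $\sigma$, this gives
$$\|(I-S)W\|\leqslant\sigma\|\nabla W\|\leqslant\sigma\sqrt{2\kappa}\leqslant h/10. \tag{17}$$

**Step 3: if $\delta$ is small, then $\phi$ varies little along the flow.** By (15), $\|(I-T)\phi\|\leqslant2\delta+\gamma\delta\leqslant3\delta$. Hence $\|\bar U^*\phi\|\geqslant\|T\phi\|\geqslant1-3\delta$, and so $1-\|\bar U^*\phi\|^2\leqslant6\delta$.

Let $\omega(u)=\|U_u\phi-\phi\|$. This function is even and satisfies $\omega(u)\leqslant2\omega(u/2)$. For independent $t,t'$ uniform in $[0,h]$,
$$\mathbb E\,\omega(t-t')^2=2\big(1-\|\bar U^*\phi\|^2\big)\leqslant12\delta .$$
The density of $|t-t'|$ is at least $1/h$ on $[0,h/2]$. It follows that
$$\mathbb E\,\omega(t)^2\leqslant4\,\mathbb E\,\omega(t/2)^2\leqslant8\,\mathbb E\,\omega(t-t')^2\leqslant96\,\delta. \tag{18}$$

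**Step 4: conclusion.** We estimate $\langle\phi,(I-T^*)W\rangle$ in two ways, using
$$(I-T^*)W=-\mathbb E\int_0^tU_u\mathcal AW\,\mathrm du+\bar U(I-S)W .$$
On the one hand, (16), (17) and (18) give
$$\langle\phi,(I-T^*)W\rangle\geqslant\frac h2-\sqrt3\int_0^h\omega(u)\,\mathrm du-\frac h{10}\geqslant h\big(0.4-17\sqrt\delta\big).$$
On the other hand, (15) gives
$$\langle\phi,(I-T^*)W\rangle=\gamma\langle\phi-F,W\rangle+\langle\phi-F,(I-T^*)W\rangle\leqslant\delta\Big(\gamma\sqrt\kappa+\frac{\sqrt3}2h+\frac h{10}\Big)\leqslant2h\delta,$$
because $\gamma\sqrt\kappa=h$.

Thus $0.4\leqslant17\sqrt\delta+2\delta$, which forces $\delta\geqslant1/2000$. This proves the proposition. ∎

### C.3 Proof of Corollary 2

By (12), one iteration costs on average
$$\frac{s^2}{h\sqrt m}=O\big(\sqrt{\bar\kappa}\,s^4\big)$$
gradient evaluations.

For the first claim, take $n=\lceil C\log(2\beta/\varepsilon)\rceil$ and $s=\lceil C'\log(2\bar\kappa p\beta/\varepsilon)\rceil$, with $C$ and then $C'$ large enough. The condition on $\sigma$ holds, and both terms in Theorem 3 are at most $\varepsilon/2$.

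For the second claim, use Corollary 1 to obtain an initial law within total variation distance $\varepsilon^2$ of $\pi$. Run $n=\lceil\varepsilon^{-2}\rceil$ iterations of the accelerated sampler with $s=\lceil C\log(2\bar\kappa p/\varepsilon)\rceil$, and average $g$ over the iterates.

By (14) with $\beta=1$, the whole trajectory can be coupled to the stationary ideal chain with failure probability at most $2\varepsilon^2$. For the latter chain, Proposition 1 bounds the autocovariance of $g$ at lag $k$ by $e^{-ck}$. The average therefore has variance $O(1/n)$. Since $|g|\leqslant1$, the mean squared error of the estimator is $O(\varepsilon^2)$. ∎
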